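\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Commutators of smallest Hilbert--Schmidt norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M_n$ be the space of complex $n\times n$ matrices, with the Hilbert--Schmidt norm $\|\cdot\|_2$ and the trace norm $\|\cdot\|_1$. Any $H\in M_n$ of trace zero is a commutator $[A,B]=AB-BA$, and we set
$$\gamma(H):=\min\{\|A\|_2\|B\|_2 : A,B\in M_n,\ [A,B]=H\}.$$
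For $N\geq 1$, let
$$D_N:=\diag\Big(-1,\frac1N,\dots,\frac1N\Big)\in M_{N+1}.$$
G.~Weiss introduced these matrices as a test case in his work on commutators of Hilbert--Schmidt operators, and raised the following problem (cf.\ [W$_2$] and the surveys [W$_3$], [BPW]).

\begin{question}[Weiss]\label{q}
What is the value of $\gamma(D_N)$?
\end{question}

Since $\|[A,B]\|_1\leq 2\|A\|_2\|B\|_2$, we have $\gamma(D_N)\geq 1$. Equality holds for $N=1,2$. Weiss [W$_2$] proved that $\gamma(D_3)=4/3$. (He normalizes $\|A\|_2=\|B\|_2$ and minimizes $\|A\|_2$, so that his value is $\sqrt{4/3}$.) We know of no earlier determination of $\gamma(D_N)$ for any $N\geq4$.

The question comes from the study of the operators $\diag(-d,d_1,d_2,\dots)$, where $d_1\geq d_2\geq\dots\geq0$ and $d=\sum d_j$. Such an operator is a finite sum of commutators of Hilbert--Schmidt operators exactly when $\sum d_j\log j<\infty$ (cf.\ [W$_1$]). The matrices $D_N$ correspond to the extreme rays of the cone of these sequences.

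\begin{definition}\label{def}{\em
List the nonconstant monomials in two commuting variables as
$$(m_1,m_2,m_3,\dots):=(x,\ y,\ x^2,\ xy,\ y^2,\ x^3,\ \dots).$$
Let $\delta_j:=\deg m_j$ and
$$\kappa_N:=\frac{\delta_1+\dots+\delta_N}{N}.$$
Put $T_k:=k(k+1)/2$ and $u_+:=\max(u,0)$. The number of $j\leq N$ with $\delta_j\geq k$ is $(N+1-T_k)_+$. Hence, if $T_K\leq N<T_{K+1}$,
\begin{equation}\label{kappa}
N\kappa_N=\sum_{k\geq1}(N+1-T_k)_+=K(N+1)-\frac{K(K+1)(K+2)}6 .
\end{equation}
The sequence $\kappa_N$ is nondecreasing, and $\kappa_{N-1}<\kappa_N$ for $N\geq3$.}
\end{definition}

Anderson [An] used block tridiagonal matrices with blocks of sizes $1,2,3,\dots$ to write a rank one projection as a commutator of compact operators. Brown [Bro] showed that such slow growth of the blocks is forced when the commutator has finite rank. Angel--Schechtman [AS] applied Brown's filtration to a multiple of $D_N$, for a problem in which one factor carries the operator norm. Their upper bound for that problem gives $\gamma(H)\leq C\sqrt{n\log n}\,\|H\|_1$ for every $H\in M_n$ of trace zero, with $C$ an absolute constant.

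Our first theorem answers Question (\ref{q}) for all $N$.

\begin{theorem}\label{main}
For every $N\geq1$, we have $\gamma(D_N)=\kappa_N$, and the minimum is attained by real matrices.

In particular, $\gamma(D_N)=\frac43,\frac32,\frac85,\frac{11}6,2$ for $N=3,4,5,6,7$ respectively, and $\gamma(D_N)\sim\frac{2\sqrt2}{3}\sqrt N$.
\end{theorem}

Our second theorem gives the best constant for all Hermitian matrices, in every dimension. It shows that $D_N$ is the worst case.

\begin{theorem}\label{sharp}
Let $n\geq2$ and let $H\in M_n$ be Hermitian of trace zero. Then
$$\gamma(H)\leq\frac{\kappa_{n-1}}2\,\|H\|_1 .$$
Equality holds if $H$ is unitarily similar to a real multiple of $D_{n-1}$. For $n\geq4$, it holds for no other $H$.
\end{theorem}

The lower bound in Theorem (\ref{main}) is obtained from the filtration of [Bro] and [AS]. For the upper bounds we do not solve the equation $[A,B]=H$ directly. We replace it by an eigenvalue problem for pairs of commuting matrices, which can be treated by invariant theory. This change of variables is the one that relates the Calogero--Moser spaces to the Hilbert schemes of points in the plane (cf.\ [Na], [Wi]). By Mumford's convexity theorem, Theorem (\ref{sharp}) then has to be checked only at the vertices of a polytope in the Weyl chamber. A reduction to such vertices is also used in [CKM], for the components of $V(\rho)\otimes V(\rho)$. Our vertices are treated in the Appendix.

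We also solve Question (\ref{q}) for sums of any fixed number of commutators (Theorem (\ref{sums})), and compute $\gamma$ for many other matrices with two eigenvalues (Corollary (\ref{two})).

\section{Proof of Theorem (\ref{main})}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. For $a,b\geq1$, let
$$H_{a,b}:=\diag\Big(\underbrace{-\frac1a,\dots,-\frac1a}_{a},\ \underbrace{\frac1b,\dots,\frac1b}_{b}\Big),$$
so that $D_N=H_{1,N}$. We begin with the lower bound.

\begin{proposition}\label{lower}
With $n=a+b$, we have $\gamma(H_{a,b})\geq\frac1b\sum_{k\geq1}(n-aT_k)_+$.
\end{proposition}

\begin{proof}
Suppose that $[A,B]=H:=H_{a,b}$. Let $V_0$ be the span of $e_1,\dots,e_a$. Let $V_k$ be the sum of the spaces $wV_0$, where $w$ runs over the words of length at most $k$ in $A,B$. Let $P_k$ be the orthogonal projection onto $V_k$. Then
\begin{equation}\label{H}
H=\frac1b\,I-\Big(\frac1a+\frac1b\Big)P_0 .
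\end{equation}
Interchanging two adjacent distinct letters in a word of length $k$ changes it by $\pm w'Hw''$, where $w'w''$ has length $k-2$. By \eqref{H},
$$w'Hw''V_0\subset w'w''V_0+w'V_0\subset V_{k-2}.$$
So, by induction, $V_k=\sum_{i+j\leq k}A^iB^jV_0$, and
\begin{equation}\label{growth}
\dim V_k\leq aT_{k+1}.
\end{equation}

Put $P_{-1}:=0$, $Q_k:=P_k-P_{k-1}$, $A_{k,l}:=Q_kAQ_l$ and $B_{k,l}:=Q_kBQ_l$. Both $A$ and $B$ map $V_l$ into $V_{l+1}$ for all $l$. Hence
$$(I-P_k)AP_k=A_{k+1,k},\qquad (I-P_k)BP_k=B_{k+1,k}.$$
Since $[P_kAP_k,P_kBP_k]$ has trace zero, it follows that
\begin{equation}\label{flux}
\tr(P_k[A,B])=\tr(A_{k,k+1}B_{k+1,k})-\tr(B_{k,k+1}A_{k+1,k}).
\end{equation}
On the other hand, \eqref{H} gives $\tr(P_kH)=-(n-\dim V_k)/b$. Summing over $k$, we get
\begin{align*}
\frac1b\sum_{k\geq0}(n-\dim V_k)
&\leq\sum_{k\geq0}\big(\|A_{k,k+1}\|_2\|B_{k+1,k}\|_2+\|A_{k+1,k}\|_2\|B_{k,k+1}\|_2\big)\\
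&\leq\|A\|_2\|B\|_2 .
\end{align*}
The last step is the Cauchy--Schwarz inequality, because distinct blocks of a matrix are orthogonal. The proposition now follows from \eqref{growth}.
\end{proof}

For a tuple $z=(Z_1,\dots,Z_r)$ of matrices of the same size, write
$$\mu(z):=\sum_i[Z_i,Z_i^*],\qquad \|z\|^2:=\sum_i\|Z_i\|_2^2 .$$
A {\it commuting pair} is a pair $z=(X,Y)$ with $XY=YX$.

\begin{lemma}\label{rotate}
For $X,Y\in M_n$, put $A:=X+Y^*$ and $B:=X^*-Y$. Then
$$[A,B]=\mu(X,Y)-[X,Y]+[X,Y]^*,\qquad \|A\|_2\|B\|_2\leq\|X\|_2^2+\|Y\|_2^2 .$$
In particular, $\gamma(\mu(z))\leq\|z\|^2$ for every commuting pair $z$.
\end{lemma}

\begin{proof}
The identity follows by expanding the bracket. The inequality follows from $\|A\|_2^2+\|B\|_2^2=2\|X\|_2^2+2\|Y\|_2^2$.
\end{proof}

The next lemma is a standard variational argument in the manner of Kempf--Ness [KN]. We include the proof. Let $\mathbb F$ be $\R$ or $\C$.

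\begin{lemma}\label{max}
Let $\mathcal Z\subset M_n(\mathbb F)^r$ be a closed set, stable under positive scalars and under simultaneous conjugation by $GL_n(\mathbb F)$. Let $f$ be a polynomial of degree at most $k$ on $M_n(\mathbb F)^r$ which does not vanish identically on $\mathcal Z$. Assume that, for some integers $\chi_1,\dots,\chi_n$,
\begin{equation}\label{semi}
f(gzg^{-1})=g_{11}^{\chi_1}\cdots g_{nn}^{\chi_n}\,f(z)
\end{equation}
for all $z$ and all invertible upper triangular $g$. Then there is $z\in\mathcal Z$ with
$$\mu(z)=\diag(\chi_1,\dots,\chi_n)\quad\text{and}\quad\|z\|^2\leq k .$$
\end{lemma}

\begin{proof}
The homogeneous components of $f$ also satisfy \eqref{semi}. So we may assume that $f$ is homogeneous, of degree $k'\leq k$. The function $|f(z)|^2e^{-\|z\|^2}$ tends to $0$ at infinity. Hence it attains a positive maximum on $\mathcal Z$, at some point $z$.

Differentiating its logarithm along $t\mapsto tz$ at $t=1$, we get $\|z\|^2=k'$. Now let $\xi$ be upper triangular, and differentiate along $t\mapsto e^{t\xi}ze^{-t\xi}$ at $t=0$. This gives
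$$2\re\sum_j\chi_j\xi_{jj}=2\re\sum_i\tr\big([\xi,Z_i]Z_i^*\big)=2\re\tr\big(\xi\,\mu(z)\big).$$
As $\xi$ is arbitrary, all the entries of $\mu(z)-\diag(\chi_1,\dots,\chi_n)$ on or below the diagonal vanish. This matrix is Hermitian, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{main})]
Proposition (\ref{lower}) and \eqref{kappa} give $\gamma(D_N)\geq\kappa_N$.

For the opposite inequality, let $\mathcal Z$ be the set of real commuting pairs of size $N+1$. Write $m_j(X,Y)$ with the powers of $X$ on the left, and define
\begin{equation}\label{det}
f(X,Y):=\det\big(e_{i+1}^*\,m_j(X,Y)\,e_1\big)_{1\leq i,j\leq N}.
\end{equation}
This polynomial has degree $N\kappa_N$. If $g$ is upper triangular, then $g^{-1}e_1=g_{11}^{-1}e_1$, and $g$ acts on the last $N$ coordinates through its lower right $N\times N$ block. So \eqref{semi} holds with $\chi=(-N,1,\dots,1)$.

The monomials other than $1,m_1,\dots,m_N$ span an ideal $J$ of $\R[x,y]$. Multiplication by $x$ and $y$ on $\R[x,y]/J$, in the basis $1,m_1,\dots,m_N$, is a point of $\mathcal Z$ at which $f=1$.

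Thus Lemma (\ref{max}) applies. Dividing the resulting pair by $\sqrt N$, we obtain a real commuting pair $z$ with
\begin{equation}\label{weisspair}
\mu(z)=D_N,\qquad\|z\|^2\leq\kappa_N .
\end{equation}
By Lemma (\ref{rotate}), there are real $A,B$ with $[A,B]=D_N$ and $\|A\|_2\|B\|_2\leq\kappa_N$. The asymptotic formula follows from \eqref{kappa}, since $K\sim\sqrt{2N}$.
\end{proof}

\begin{remark}{\em
If $N+1=T_{K+1}$, a pair as in \eqref{weisspair} can be written down. Take the polynomials of degree at most $K$, with the orthonormal basis $x^iy^j/\sqrt{i!\,j!}$. On the forms of degree $k$, let $X$ and $Y$ be multiplication by $c_kx$ and $c_ky$, where
$$c_k^2=\frac{N+1-T_{k+1}}{N(k+1)(k+2)}\qquad(0\leq k\leq K).$$
On these forms $\mu(X,Y)$ is the scalar $kc_{k-1}^2-(k+2)c_k^2$. This equals $-1$ for $k=0$ and $1/N$ otherwise. The block sizes are those of [An].}
\end{remark}

The same method applies to sums of commutators. For two or more summands, the growth of order $\sqrt N$ drops to $\log N$.

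\begin{theorem}\label{sums}
Fix $r\geq1$, and define $h_0=1$, $h_1=2r$, $h_{k+1}=2rh_k-h_{k-1}$. Consider the nondecreasing sequence in which each integer $k\geq1$ occurs $h_k$ times. Then
$$\min\Big\{\sum_{i=1}^r\|A_i\|_2\|B_i\|_2:\ A_i,B_i\in M_{N+1},\ \sum_{i=1}^r[A_i,B_i]=D_N\Big\}$$
is the average of its first $N$ terms. For fixed $r\geq2$, this is
$$\frac{\log N}{\log(r+\sqrt{r^2-1})}+O(1).$$
\end{theorem}

\begin{proof}
Call a word in the noncommuting letters $x_1,y_1,\dots,x_r,y_r$ {\it normal} if it does not contain $y_1x_1$. There are $h_k$ normal words of length $k$. Order the words of each length lexicographically, with $y_1$ as the largest letter. The average in the statement is
\begin{equation}\label{avg}
\frac1N\sum_{k\geq0}(N+1-h_0-\dots-h_k)_+ .
\end{equation}

Suppose that $\sum[A_i,B_i]=D_N$, and substitute $A_i$ for $x_i$ and $B_i$ for $y_i$. Let $V_k$ be the span of the vectors $we_1$, for $w$ of length at most $k$. We have
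$$B_1A_1=A_1B_1+\sum_{i\geq2}[A_i,B_i]-D_N .$$
So, if $w$ has length $k$ and is not normal, then modulo $V_{k-2}$ the vector $we_1$ is a combination of vectors $w'e_1$ with $w'$ smaller than $w$. Hence $\dim V_k\leq h_0+\dots+h_k$. Now apply \eqref{flux} to each pair $(A_i,B_i)$, and sum as in Proposition (\ref{lower}). This shows that $\sum\|A_i\|_2\|B_i\|_2$ is at least \eqref{avg}.

Conversely, let $\mathcal Z$ be the set of tuples with $\sum[X_i,Y_i]=0$. Let $w_1,\dots,w_N$ be the first $N$ nonempty normal words, listed by length. Define $f$ by \eqref{det}, with $w_j$ in place of $m_j$. Its degree is $N$ times \eqref{avg}, and it satisfies \eqref{semi} with $\chi=(-N,1,\dots,1)$.

The word $y_1x_1$ does not overlap itself. So, by the diamond lemma [Be], the normal words form a basis of the graded algebra
$$\C\langle x_1,y_1,\dots,x_r,y_r\rangle\Big/\Big(\sum[x_i,y_i]\Big).$$
The normal words other than $1,w_1,\dots,w_N$ span an ideal. Left multiplication on the quotient gives a point of $\mathcal Z$ with $f=1$. Apply Lemma (\ref{max}), divide by $\sqrt N$, and apply Lemma (\ref{rotate}) to each pair $(X_i,Y_i)$. The terms $[X_i,Y_i]$ add up to zero, so we get a solution which attains \eqref{avg}.

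For $r\geq2$, the numbers $h_k$ lie between constant multiples of $(r+\sqrt{r^2-1})^k$. This gives the last assertion.
\end{proof}

\section{Proof of Theorem (\ref{sharp})}

For a Hermitian matrix $H$, let $\sigma(H)\in\R^n$ be the list of its eigenvalues in nondecreasing order. We use the following two results.

\smallskip
(a) The variety of commuting pairs in $M_n^2$ is irreducible (Motzkin--Taussky [MT]).

(b) Let $\mathcal Z\subset M_n^2$ be an irreducible closed algebraic cone, stable under simultaneous conjugation. Then $\{\sigma(\mu(z)):z\in\mathcal Z,\ \|z\|=1\}$ is a convex polytope. This is Mumford's convexity theorem [Ne; Appendix] (see also [Bri]), the map $\mu$ being the moment map for the action of $U(n)$.
\smallskip

Together they show that
$$\Pi_n:=\{\sigma(\mu(z)):z\in M_n^2\text{ a commuting pair},\ \|z\|=1\}$$
is convex. Let $c(a,b)$ be the smallest value of $\|z\|^2$ over the commuting pairs $z$ of size $a+b$ with $\mu(z)=H_{a,b}$. Proposition (\ref{vertex}) in the Appendix shows that such pairs exist and bounds $c(a,b)$. For $a+b\leq n$, let
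$$v_{a,b}:=\sigma(H_{a,b}\oplus0_{n-a-b})\in\R^n .$$
Adding zero rows and columns to a minimizing pair, we see that $v_{a,b}/c(a,b)\in\Pi_n$.

\begin{proof}[Proof of Theorem (\ref{sharp})]
We may assume that $\|H\|_1=2$. Let $H$ have $p$ negative and $q$ positive eigenvalues. By Lemma (\ref{hull}) in the Appendix,
$$\sigma(H)=\sum_{a\leq p,\ b\leq q}\theta_{a,b}\,v_{a,b},\qquad\theta_{a,b}\geq0,\quad\sum\theta_{a,b}=1 .$$
Put $t:=\sum\theta_{a,b}\,c(a,b)$. Then
$$\frac{\sigma(H)}t=\sum\frac{\theta_{a,b}\,c(a,b)}{t}\cdot\frac{v_{a,b}}{c(a,b)}\in\Pi_n .$$
After scaling and a unitary conjugation, we get a commuting pair $z$ with $\mu(z)=H$ and $\|z\|^2=t$. By Lemma (\ref{rotate}) and Proposition (\ref{vertex}),
\begin{equation}\label{final}
\gamma(H)\leq\sum\theta_{a,b}\,c(a,b)\leq\sum\theta_{a,b}\,\kappa_{a+b-1}\leq\kappa_{n-1}.
\end{equation}
This is the required inequality. By Theorem (\ref{main}), it is an equality for $\pm D_{n-1}$.

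Now let $n\geq4$, and suppose that $\gamma(H)=\kappa_{n-1}$. Consider any $(a,b)$ with $\theta_{a,b}>0$. Since $\kappa_{n-2}<\kappa_{n-1}$, equality in \eqref{final} forces $a+b=n$. Hence $(a,b)=(p,q)$ and $\sigma(H)=v_{p,q}$. The strict inequality in Proposition (\ref{vertex}) then forces $p=1$ or $q=1$. So $H$ is unitarily similar to $\pm D_{n-1}$.
\end{proof}

The construction in the Appendix also shows that Proposition (\ref{lower}) is often sharp for $a\geq2$.

\begin{corollary}\label{two}
Let $a,e,K$ be positive integers with $a/K\leq e\leq Ka$. Put $n=aT_K+e$ and $b=n-a$. Then
$$\gamma(H_{a,b})=\frac1b\Big(Kn-\frac{aK(K+1)(K+2)}6\Big).$$
\end{corollary}

\begin{proof}
The right side equals $\frac1b\sum_{k=1}^K(n-aT_k)$, which is a lower bound by Proposition (\ref{lower}). Apply Lemma (\ref{build}), with $R$ the set of monomials of degree less than $K$ and with all the $K+1$ monomials of degree $K$ as the $u_i$. Since $\sum_{m\in R}\deg m=\sum_{k=1}^K(T_K-T_k)$, it gives the same number as an upper bound for $c(a,b)$. Finally, $\gamma(H_{a,b})\leq c(a,b)$ by Lemma (\ref{rotate}).
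\end{proof}

\begin{remark}{\em
The proof of Theorem (\ref{sharp}) needs $H$ to be a value of $\mu$, and hence Hermitian. We do not know whether the same inequality holds for all matrices of trace zero.}
\end{remark}

\section{Appendix}

We keep the notation of the preceding sections. We first show that the trace zero vectors in the Weyl chamber with $\ell^1$-norm $2$ lie in the convex hull of the points $v_{a,b}$.

\begin{lemma}\label{hull}
Let $d=(d_1\leq\dots\leq d_n)$ satisfy $\sum d_i=0$ and $\sum|d_i|=2$. Suppose that $d$ has $p$ negative and $q$ positive entries. Then $d$ is a convex combination of the $v_{a,b}$ with $a\leq p$ and $b\leq q$.
\end{lemma}

\begin{proof}
The negative entries of $d$ are sorted and add up to $-1$. So the negative part of $d$ equals
$$-\sum_{a\leq p}\frac{s_a}{a}\,(e_1+\dots+e_a),$$
where $s_a=a(|d_a|-|d_{a+1}|)$ for $a<p$ and $s_p=p|d_p|$. These numbers are nonnegative and add up to $1$. In the same way, the positive part equals $\sum_{b\leq q}\frac{s'_b}{b}(e_{n-b+1}+\dots+e_n)$, with $s'_b\geq0$ and $\sum s'_b=1$. Hence $d=\sum s_as'_b\,v_{a,b}$.
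\end{proof}

To bound $c(a,b)$, we need two facts about the action of $SL_e\times SL_a$ on tuples $L=(L_1,\dots,L_h)$ of $e\times a$ matrices.

\smallskip
(c) If $\sum L_i^*L_i$ and $\sum L_iL_i^*$ are nonzero scalar matrices, then $L$ has minimal norm in its orbit [KN]. So some homogeneous invariant of positive degree does not vanish at $L$.

(d) The invariants are spanned by the functions $\det(\sum L_i\otimes C_i)$, where the $C_i$ are $s\times s'$ matrices and $es=as'$ (Derksen--Weyman [DW], Schofield--Van den Bergh [SV]).
\smallskip

Given $a,e\geq1$, cut the segment $[0,ae]$ into $a$ intervals $E_1,\dots,E_a$ of length $e$. Cut it also into $e$ intervals $F_1,\dots,F_e$ of length $a$. We call $(a,e)$ {\it $h$-admissible} if each interval of either family meets at most $h$ intervals of the other family in a set of positive length. This holds whenever $a\leq(h-1)e$ and $e\leq(h-1)a$.

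\begin{lemma}\label{build}
Let $R$ be a set of $t\geq1$ monomials in $x,y$, closed under taking divisors. Let $J\subset\C[x,y]$ be the ideal spanned by the other monomials. Let $u_1,\dots,u_h$ be distinct minimal monomial generators of $J$, of degrees at most $\Delta$. If $(a,e)$ is $h$-admissible and $b:=(t-1)a+e$, then
$$c(a,b)\leq\frac1b\Big(a\sum_{m\in R}\deg m+e\Delta\Big).$$
\end{lemma}

\begin{proof}
List the pieces $E_k\cap F_j$ of positive length from left to right, and colour them cyclically with $1,\dots,h$. The pieces inside any one interval are consecutive and at most $h$ in number, so they have different colours. Let $L_i$ be the $e\times a$ matrix whose $(j,k)$ entry is the square root of the length of $E_k\cap F_j$ if this piece has colour $i$, and is $0$ otherwise. Each $L_i$ has at most one nonzero entry in any row or column. Hence
$$\sum L_i^*L_i=eI_a,\qquad\sum L_iL_i^*=aI_e .$$
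By (c) and (d), there are $s,s'\geq1$ with $es=as'$, and $s\times s'$ matrices $C_i$, such that
\begin{equation}\label{nonzero}
\det\Big(\sum L_i\otimes C_i\Big)\neq0 .
\end{equation}

Let $n=a+b$, let $S$ be the span of $e_1,\dots,e_a$, and let $Q=\C^n/S$. For $z=(X,Y)\in M_n^2$ and a monomial $m$, let $\bar m(z):S\to Q$ be the map induced by $m(X,Y)$. Consider the map
$$\Psi(z):\ \bigoplus_{m\in R,\ m\neq1}(S\otimes\C^s)\ \oplus\ (S\otimes\C^{s'})\ \longrightarrow\ Q\otimes\C^s .$$
It is given by $\bar m(z)\otimes I_s$ on the summand indexed by $m$, and by $\sum\bar u_i(z)\otimes C_i$ on the last summand. Both sides have dimension $bs$. Put $f:=\det\Psi$. Then
$$\deg f\leq s\Big(a\sum_{m\in R}\deg m+e\Delta\Big).$$
An upper triangular $g$ induces maps $g_S$ on $S$ and $g_Q$ on $Q$, and $\bar m(gzg^{-1})=g_Q\,\bar m(z)\,g_S^{-1}$. Since $(t-1)s+s'=bs/a$, we get
$$f(gzg^{-1})=(\det g_S)^{-bs/a}(\det g_Q)^{s}f(z).$$
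So \eqref{semi} holds with $\diag(\chi_1,\dots,\chi_n)=bs\,H_{a,b}$.

We now find a commuting pair at which $f\neq0$. Let $\mathfrak m=(x,y)$. The minimal generators of $J$ form a basis of $J/\mathfrak mJ$. Define
$$\ell:\C^a\otimes(J/\mathfrak mJ)\longrightarrow\C^e$$
by $\ell(v\otimes u_i)=L_iv$, and by zero on any remaining generators. It is onto, because $\sum L_iL_i^*$ is invertible. Its kernel is killed by $\mathfrak m$, so it is a submodule of $\C^a\otimes(\C[x,y]/\mathfrak mJ)$. The quotient module is
$$\bigoplus_{m\in R}(\C^a\otimes m)\ \oplus\ \C^e ,$$
of dimension $n$. Identify it with $\C^n$ so that $\C^a\otimes1=S$, and let $z_0$ be given by the action of $x$ and $y$. In this decomposition $\Psi(z_0)$ is block diagonal. Its blocks are identity matrices and $\sum L_i\otimes C_i$. So $f(z_0)\neq0$ by \eqref{nonzero}.

It remains to apply Lemma (\ref{max}) to the complex commuting pairs, and to divide the resulting pair by $\sqrt{bs}$.
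\end{proof}

We can now prove the estimate used in \eqref{final}.

\begin{proposition}\label{vertex}
For all $a,b\geq1$, we have $c(a,b)\leq\kappa_{a+b-1}$. The inequality is strict if $a,b\geq2$.
\end{proposition}

\begin{proof}
Put $n=a+b$. Replacing $(X,Y)$ by $(X^*,Y^*)$ changes the sign of $\mu$, so $c(a,b)=c(b,a)$. We may therefore assume that $a\leq b$. The case $a=1$ is \eqref{weisspair}. Let $a\geq2$, so that $n\geq4$.

Suppose that $g:=\gcd(a,b)>1$. Take the direct sum of $g$ copies of a minimizing pair for $(a/g,b/g)$, and divide it by $\sqrt g$. By induction on $n$, we get
$$c(a,b)\leq c(a/g,b/g)\leq\kappa_{n/g-1}<\kappa_{n-1}.$$
So we may assume that $a$ and $b$ are coprime. Then $b\neq a$ and $b\neq3a$, and three cases remain.

\smallskip
{\it Case 1: $b>3a$.} Put $t:=\lfloor n/a\rfloor-1\geq3$ and $e:=n-ta$. Then $a\leq e<2a$, so $(a,e)$ is $3$-admissible. Let $R=\{1,m_1,\dots,m_{t-1}\}$ and $K=\delta_{t-1}$.

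Say that $R$ contains $j$ monomials of degree $K$. The other $K+1-j$ monomials of degree $K$ are minimal generators of $J$. So are the $j$ monomials $xm$, with $m\in R$ of degree $K$. Hence, if $K\geq2$, there are at least three minimal generators of degree at most $K+1$. If $K=1$, then $R=\{1,x,y\}$, and $x^2,xy,y^2$ are three such generators. By Lemma (\ref{build}),
\begin{equation}\label{case1}
b\,c(a,b)\leq a(\delta_1+\dots+\delta_{t-1})+e(K+1).
\end{equation}
View the right side as a sum of $b$ terms in nondecreasing order. For $i\leq a(t-1)$, the $i$-th term is $\delta_{\lceil i/a\rceil}\leq\delta_i$. For $i>a(t-1)$, it is $K+1$. In the latter case $i>2(t-1)\geq t-1+K$. As the value $K$ occurs only $K+1$ times among the $\delta$'s, and $\delta_{t-1}=K$, this gives $\delta_i\geq K+1$. So the right side of \eqref{case1} is at most $\delta_1+\dots+\delta_b$. Thus $c(a,b)\leq\kappa_b<\kappa_{n-1}$.

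\smallskip
{\it Case 2: $a=2$ and $b<3a$.} Here $b$ is $3$ or $5$. The pair $(2,3)$ is $2$-admissible, so Lemma (\ref{build}) with $R=\{1\}$ gives $c(2,3)\leq1<\kappa_4$. The pair $(2,1)$ is $3$-admissible, so the same lemma with $R=\{1,x,y\}$ gives $c(2,5)\leq\frac65<\kappa_6$.

\smallskip
{\it Case 3: $a\geq3$ and $b<3a$.} For $0\leq k\leq n$, let $r_k\in\{0,\dots,n-1\}$ be the remainder of $kb$ modulo $n$. Each difference $r_k-r_{k-1}$ is $b$ or $-a$. Since $r_0=r_n=0$, the value $b$ occurs $a$ times and the value $-a$ occurs $b$ times. Take $Y=0$, and let $X$ be the weighted shift
$$Xe_k=\sqrt{\frac{r_k}{ab}}\;e_{k+1}\quad(k<n),\qquad Xe_n=0 .$$
Then $[X,X^*]$ is diagonal with entries $(r_{k-1}-r_k)/ab$, so it is unitarily similar to $H_{a,b}$. As $b$ is prime to $n$, the numbers $r_1,\dots,r_{n-1}$ are a permutation of $1,\dots,n-1$. Hence
$$c(a,b)\leq\|X\|_2^2=\frac{n(n-1)}{2ab}.$$

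Since $n/4<a<n/2$, we have $ab>3n^2/16$. So $c(a,b)<8/3=\kappa_{12}$, which settles the case $n\geq13$. Otherwise $7\leq n\leq12$. Then we use $ab\geq3(n-3)$ and the following table.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
n&7&8&9&10&11&12\\ \hline
\frac{n(n-1)}{6(n-3)}&\frac74&\frac{28}{15}&2&\frac{15}7&\frac{55}{24}&\frac{22}9\\
\kappa_{n-1}&\frac{11}6&2&\frac{17}8&\frac{20}9&\frac{12}5&\frac{28}{11}
\end{array}$$
In each column, the entry in the middle row is strictly smaller than the one below it. This completes the proof.
\end{proof}

\end{document}
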